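\documentclass[12pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newcounter{thm} \numberwithin{thm}{section}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}

\title{Convexity, Squeezing, and Rolle's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roche-Newton and Wong used the Elekes-Szab\'{o} Theorem and computer algebra to show that every finite set $X\subset\R$ has elements $x,x'$ with
\[
\left|\frac{(xX+1)^{(2)}(x'X+1)^{(2)}}{(xX+1)^{(2)}(x'X+1)}\right|\gtrsim |X|^{31/12}.
\]
We give a short proof that needs only Rolle's Theorem and the pigeonhole principle. It yields the stronger bound $\Omega(|X|^3)$. We also derive their companion estimate for squares and cubes directly from the Szemer\'{e}di-Trotter Theorem, with the same exponent $19/12$ and no logarithmic loss.
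\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let us settle the notation first. We write $U\gg V$, $V\ll U$, $U=\Omega(V)$ or $V=O(U)$ when $U\geq cV$ for an absolute constant $c>0$. A subscript marks a parameter on which $c$ may depend, and $U\gtrsim V$ allows the further loss of a fixed power of $\log V$. We put $[n]=\{1,\dots,n\}$. For $A\subset\R$, we put $2A=A+A$, $A^{(2)}=\{ab:a,b\in A\}$ and $A^p=\{a^p:a\in A\}$. Zero denominators are omitted from ratio sets. The \emph{gaps} of $\{a_1<\dots<a_n\}$ are the numbers $a_{j+1}-a_j$.

Our subject is the principle, made quantitative by Elekes, Nathanson, and Ruzsa \cite{ENR}, that a set and its image under a strictly convex function cannot both have small sum sets. Ruzsa, Shakan, Solymosi, and Szemer\'{e}di \cite{RSSS} introduced an elementary approach to such questions, now called squeezing: a short gap of $A$ fits inside a longer one, and placing it there produces an element of $A+A-A$. Roche-Newton and Wong \cite{RNW} proved two theorems by combining squeezing with the Elekes-Szab\'{o} Theorem \cite{ES}, in the quantitative form due to Solymosi and Zahl \cite{SZ}. We give simpler proofs of both.

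\subsection{Products and Shifts}

Hanson, Roche-Newton, and Senger \cite{HRNS} showed that every finite $X\subset\R$ has elements $x,x'$ for which
\begin{equation}\label{old}
\left|\frac{(xX+1)^{(2)}(x'X+1)^{(2)}}{(xX+1)^{(2)}(x'X+1)}\right|\gtrsim |X|^{5/2}.
\end{equation}
The main result of Roche-Newton and Wong \cite[Theorem 1.1]{RNW} raises the exponent in \eqref{old} to $31/12$. Lu \cite[Appendix A]{Lu} recently streamlined their proof, removing the logarithms and giving a short verification that the relevant surface is non-degenerate. That proof still rests on the Solymosi-Zahl bound. We prove the following stronger statement with no incidence geometry at all.

\begin{theorem}\label{thm:shifts}
Every finite nonempty set $X\subset\R$ has elements $x,x'$ such that
\[
\left|\frac{(xX+1)^{(2)}(x'X+1)^{(2)}}{(xX+1)^{(2)}(x'X+1)}\right|\gg |X|^{3}.
\]
\end{theorem}

We use the same two-fold squeeze as \cite{HRNS} and \cite{RNW}. What is new is the choice of $x$ and $x'$. The earlier proofs try two or three very close pairs, and most of their effort goes into showing that one of these determines many distinct second differences. We observe that the squeeze works for a positive proportion of all consecutive pairs. By Rolle's Theorem, two given second differences can agree for at most two of these pairs. Averaging then gives a pair with $\Omega(|X|)$ distinct second differences, in place of the roughly $|X|^{7/12}$ found in \cite{RNW}.

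\subsection{Two Convex Functions}

Hanson, Roche-Newton, and Rudnev \cite{HRNR} used squeezing to show that
\[
\max\{|A+A-A|,|f(A)+f(A)-f(A)|\}\gtrsim |A|^{3/2}
\]
for strictly convex $f$, and Bradshaw \cite{B} showed that no logarithmic loss is needed. The second result of Roche-Newton and Wong \cite[Theorem 1.2]{RNW} passes $3/2$ by using squares and cubes together. We prove it with $\gg$ in place of their $\gtrsim$.

\begin{theorem}\label{thm:powers}
Every finite set $A\subset\R$ satisfies
\[
\max\{|A+A-A|,|A^2+A^2-A^2|,|A^3+A^3-A^3|\}\gg |A|^{19/12}.
\]
\end{theorem}

The simplification is more modest here. We keep the outline of \cite{RNW}, but the only outside input is the Szemer\'{e}di-Trotter Theorem for points and lines.

%%%%%%%%%%%%%%%%%%%%%
\section{Rolle's Theorem and Squeezing}

We need two tools. The first does the job that the Elekes-Szab\'{o} Theorem did in the earlier proofs of the expander bound. Its double counting is analogous to Szemer\'{e}di's argument for distinct distances among points with no three collinear (see \cite{E}). There, two points are equidistant from at most two others. Here, the corresponding fact comes from Rolle's Theorem.

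\begin{lemma}\label{lem:rolle}
Let $r,m$ be positive integers. Let $g_1,\dots,g_m$ be differentiable functions on an open interval $T$, such that $g_j'-g_\ell'$ has at most $r$ zeros whenever $j\neq\ell$. Then, among any $rm$ disjoint nonempty open intervals with endpoints in $T$, there is an interval $(a,a')$ with
\[
|\{g_j(a')-g_j(a):j\in[m]\}|\geq m/2.
\]
\end{lemma}

\begin{proof}
Say that a pair $j<\ell$ \emph{collides} on $(a,a')$ if $g_j(a')-g_j(a)=g_\ell(a')-g_\ell(a)$. In that case, Rolle's Theorem gives a zero of $g_j'-g_\ell'$ in $(a,a')$. Each pair therefore collides on at most $r$ of the intervals, and so some interval has at most
\[
\frac{r\binom m2}{rm}<\frac m2
\]
colliding pairs. Delete one index from each of these pairs. More than $m/2$ indices remain, and their increments on this interval are distinct.
\end{proof}

The second tool is the basic squeezing argument of \cite{RSSS} and \cite{HRNR}. The \emph{rank} of a gap of $B$ is its position in the increasing list of the distinct gaps of $B$.

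\begin{lemma}\label{lem:squeeze}
Let $B=\{b_1<\dots<b_{m+1}\}$ have $q$ distinct gaps, and let $\rho(j)$ be the rank of $b_{j+1}-b_j$. Then
\[
|(B+B-B)\cap(b_1,b_{m+1}]|\geq\sum_{j=1}^m\rho(j)\geq \frac{q^2}{2}.
\]
\end{lemma}

\begin{proof}
Adding the $\rho(j)$ smallest distinct gaps to $b_j$ gives $\rho(j)$ elements of $B+B-B$ in $(b_j,b_{j+1}]$, and these intervals are disjoint. The second inequality holds because each of $1,\dots,q$ occurs as a rank.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:shifts}}

We start with Theorem \ref{thm:shifts}, which is now the easier of the two. It is convenient to prove it in an additive form.

\begin{theorem}\label{thm:general}
Let $r,m$ be positive integers, let $T$ be an open interval, and let $f$ be differentiable, strictly increasing and strictly convex on $T+T$. Suppose that, for all $t<t'\leq u<u'$ in $T$, the equation
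\begin{equation}\label{condition}
f'(s+t')-f'(s+t)=f'(s+u')-f'(s+u)
\end{equation}
has at most $r$ solutions $s\in T$. Then every finite $A\subset T$ with $|A|>(r+2)m$ has elements $a,a'$ such that
\[
|2f(a+A)+2f(a'+A)-2f(a+A)-f(a'+A)|\geq m^3/8.
\]
\end{theorem}

We first deduce Theorem \ref{thm:shifts}. Take $T=\R$ and $f(x)=\ln(e^x+1)$. The derivative $f'(x)=1-1/(1+e^x)$ is positive and strictly increasing. Put $w=e^s$. After clearing denominators and dividing by $w$, equation \eqref{condition} becomes
\[
(e^{t'}-e^t)(1+e^uw)(1+e^{u'}w)=(e^{u'}-e^u)(1+e^tw)(1+e^{t'}w).
\]
The two sides are different quadratics in $w$, since only the left one vanishes at $-e^{-u'}$. Hence we may take $r=2$.

Choose $X'\subset X\setminus\{0\}$ of constant sign with $|X'|\geq(|X|-1)/2$, and apply Theorem \ref{thm:general} with $A=\{\ln|x|:x\in X'\}$ and $m=\lfloor(|X'|-1)/4\rfloor$. If $x\in X'$ and $a=\ln|x|$, then $f(a+A)=\ln(xX'+1)$. Exponentiating therefore gives at least $m^3/8$ elements of the ratio set in Theorem \ref{thm:shifts}, which is enough when $m\geq1$. Otherwise $|X|\leq9$, and it suffices to note that the ratio set with $x'=x$ contains $x^2+1$.

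\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $A=\{a_1<\dots<a_n\}$. Let $I\subset[n-1]$ consist of the $rm$ indices $i$ for which $a_{i+1}-a_i$ is smallest, with ties broken arbitrarily, and put
\[
J=\{m+1,\dots,n-1\}\setminus I.
\]
Then $|J|\geq n-1-m-rm\geq m$.

By the hypothesis on \eqref{condition}, Lemma \ref{lem:rolle} applies to the functions
\[
g_j(s)=f(s+a_{j+1})-f(s+a_j),\qquad j\in[m],
\]
and the intervals $(a_i,a_{i+1})$ with $i\in I$. Let $(a,a')$ be the interval that it provides. For $k\in[n]$, define
\[
y_k=f(a+a_k),\qquad z_k=f(a'+a_k),\qquad b_k=z_k-y_k.
\]
Since $f$ is strictly increasing and strictly convex, we have $y_1<\dots<y_n$ and $0<b_1<\dots<b_n$. The gaps of $B=\{b_1,\dots,b_{m+1}\}$ are
\[
b_{j+1}-b_j=g_j(a')-g_j(a),\qquad j\in[m],
\]
so they take at least $m/2$ values. By Lemma \ref{lem:squeeze}, the set
\[
W=(B+B-B)\cap(0,b_{m+1}]
\]
has at least $m^2/8$ elements.

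Now let $k\in J$. Since $k\notin I$, we have $a'-a\leq a_{k+1}-a_k$, and so $z_k\leq y_{k+1}$. Since also $k\geq m+1$, it follows that
\[
y_k+b_{m+1}\leq y_k+b_k=z_k\leq y_{k+1}.
\]
Thus $y_k+W\subset(y_k,y_{k+1}]$, and the translates $y_k+W$ with $k\in J$ are disjoint. Writing $Y=f(a+A)$ and $Z=f(a'+A)$, we see that they all lie in
\[
Y+(Z-Y)+(Z-Y)-(Z-Y)=2Y+2Z-2Y-Z.
\]
This set therefore has at least $|J||W|\geq m^3/8$ elements.
\end{proof}

The proof of Theorem \ref{thm:shifts} is now complete.

\subsection{Other Choices of the Function}

Roche-Newton and Wong \cite[Section 5]{RNW} expected their bound to hold also for $f(x)=x^d$ with $d\geq3$. Their surface was degenerate for $d=3$, and too complicated to test for $d=4$. Makhul \cite{M} has since obtained the exponent $31/12$ in the quartic case, while \cite{HRNS} gives $5/2$ for cubes. Theorem \ref{thm:general} handles every degree at once.

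\begin{theorem}\label{thm:poly}
Let $f$ be a real polynomial of degree $d\geq3$. Every finite nonempty $A\subset\R$ has elements $a,a'$ such that
\[
|2f(a+A)+2f(a'+A)-2f(a+A)-f(a'+A)|\gg_d |A|^3.
\]
\end{theorem}

\begin{proof}
We may assume that $|A|$ is large in terms of $d$. The zeros of $f'(2s)f''(2s)$ cut $\R$ into at most $2d-2$ open intervals. One of these, say $T$, satisfies $|A\cap T|\gg_d|A|$, and $f'$ and $f''$ have constant signs on $T+T$. Replacing $f$ by $-f$ if necessary makes $f''$ positive there. Then replacing $f(x),A,T$ by $f(-x),-A,-T$ if necessary makes $f'$ positive too. Neither change affects the conclusion.

By Taylor's formula, \eqref{condition} reads
\[
\sum_{k=1}^{d-1}\frac{(t')^k-t^k-(u')^k+u^k}{k!}\,f^{(k+1)}(s)=0.
\]
If the coefficients for $k=1$ and $k=2$ both vanished, we would have $t'-t=u'-u$ and then $t+t'=u+u'$, which is impossible. The polynomials $f'',\dots,f^{(d)}$ are nonzero and have distinct degrees, so the left side is a nonzero polynomial of degree at most $d-2$. Apply Theorem \ref{thm:general} to $A\cap T$ with $r=d-2$ and $m=\lfloor(|A\cap T|-1)/d\rfloor$.
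\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:powers}}

We use the Szemer\'{e}di-Trotter Theorem \cite{ST} in the following form: a set of at most $Q$ points and a set of at most $Q$ lines in $\R^2$ determine $O(Q^{4/3})$ incidences.

The next lemma is the case of \cite[Lemma 3.1]{RNW} that we need. We prove it by carrying out the proximity argument of Solymosi and Zahl \cite{SZ} directly. With the right choice of variable to eliminate, the curves in that argument are distinct straight lines, so no algebraic geometry or degeneracy test is required.

\begin{lemma}\label{lem:graph}
Let $K\geq1$, and let $G$ be a set of $N$ pairs $(a,b)$ with $a>b>0$. If each of $a-b$, $a^2-b^2$ and $a^3-b^3$ takes at most $K$ values on $G$, then $N\ll K^{12/7}$.
\end{lemma}

\begin{proof}
Associate to each pair the triple $(c,d,e)=(a-b,a^2-b^2,a^3-b^3)$. Since $a+b=d/c$, the values $c$ and $d$ determine the pair. So there are $N$ distinct triples, and $N\leq K^2$. Every triple satisfies
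\begin{equation}\label{surface}
4ce-c^4=3d^2,\qquad 0<c<\sqrt d.
\end{equation}

We may assume that $N\geq4K$. Put $h=\lfloor N/(4K)\rfloor$, so that $N/(8K)\leq h\leq K$. Split the set of values of $c$ into at most $h$ blocks of consecutive elements, each of size at most $\lceil K/h\rceil\leq2K/h$, and do the same for $e$. Place two triples in the same class if they have the same $d$, the same $c$-block and the same $e$-block.

For fixed $d$, the function $e=(3d^2+c^4)/(4c)$ has derivative $3(c^4-d^2)/(4c^2)$, and so it decreases on $0<c<\sqrt d$. As $c$ increases, the $c$-block and the $e$-block therefore each change at most $h-1$ times. Hence there are at most $2hK\leq N/2$ classes in total. A class of size $q$ contains at least $q-1$ pairs, so there are at least $N/2$ ordered pairs of distinct triples $(c,d,e)$, $(c',d,e')$ lying in a common class.

For such a pair we have $c\neq c'$, and by \eqref{surface} the point $(e,e')$ lies on the line
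\[
4cx-c^4=4c'y-(c')^4.
\]
This line has positive slope $\lambda=c/c'\neq1$ and intercept $(c')^3(1-\lambda^4)/4$, so it determines $c'$ and $c$. The point and the line together then determine $d$, by \eqref{surface}. We thus have at least $N/2$ distinct incidences.

Since $e,e'$ share a block, and so do $c,c'$, the number of points and the number of lines involved are each at most $K\cdot 2K/h\leq16K^3/N$. The Szemer\'{e}di-Trotter Theorem gives $N\ll(K^3/N)^{4/3}$, which rearranges to $N^7\ll K^{12}$.
\end{proof}

To finish, we keep the gaps of small rank. This replaces the three dyadic decompositions of \cite{RNW}; for related ways to avoid logarithms, see \cite{B} and \cite[Lemma A.1]{Lu}.

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Sets of bounded size are covered by the implied constant. After passing to a subset of constant sign and reflecting if necessary, we may assume that $A=\{a_1<\dots<a_n\}$ with $a_1>0$ and $n\geq2$. Let $M$ be the maximum in the theorem. For $p=1,2,3$, let $\rho_p(j)$ be the rank of $a_{j+1}^p-a_j^p$ as a gap of $A^p$. Lemma \ref{lem:squeeze} gives
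\[
\sum_{j=1}^{n-1}\bigl(\rho_1(j)+\rho_2(j)+\rho_3(j)\bigr)\leq3M.
\]
So, for at least $(n-1)/2$ indices $j$, all three ranks are at most $K=6M/(n-1)$. The corresponding pairs $(a_{j+1},a_j)$ satisfy the hypothesis of Lemma \ref{lem:graph}. It follows that $n\ll(M/n)^{12/7}$, that is, $M\gg n^{19/12}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and Future Directions}

The exponent $3$ in Theorems \ref{thm:general} and \ref{thm:poly} cannot be increased in general. For $f(x)=x^3$ and $A=[n]$, the set being counted consists of integers of size $O(n^3)$. The same example with $f(x)=x^2$ gives only $O(n^2)$ elements, so the hypothesis on \eqref{condition} cannot be dropped. We do not know the best exponent in Theorem \ref{thm:shifts}. Any improvement must use a property of $\ln(e^x+1)$ that $x^3$ lacks.

It would also be interesting to prove Theorem \ref{thm:powers} without incidence geometry. The proof of Theorem \ref{thm:shifts} depends on having many shifts to average over, and we do not see a substitute for this when only three fixed functions are available.

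%%%%%%%%%%%%%%%%%%%%%
\end{document}
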